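# An unstable index theorem and a sharp criterion for global bifurcation of heteroclinic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Portaluri detect bifurcation of heteroclinic orbits by a $\mathbb Z_2$-index. Skiba, Strzelecki and Waterstraat extended their index theorem to relative $KO$-theory. We refine this index to an invariant that classifies the linearised families, in a range of dimensions, and attach an obstruction to it. If the obstruction is nonzero, a global branch bifurcates. This holds for any number of parameters and any Fredholm index, and also for non-differentiable and non-Fredholm problems. In a range of dimensions the converse holds: if the obstruction vanishes, some equation with the same linearisation has no global branch. For one parameter and index zero we obtain the exact criterion in every dimension. For $m=2$ and every $m\ge4$ we give $m$-parameter families with zero index bundle that force global bifurcation.

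## 1. Introduction and results

Let $z_\lambda$ be a branch of heteroclinic orbits of $\dot z=g(\lambda,t,z)$ in $\mathbb R^n$. The substitution $z=z_\lambda+x$ turns the search for other orbits with the same limits into the problem
$$\dot x=f(\lambda,t,x),\qquad x\in C_0,\tag{1}$$
where $f(\lambda,t,0)=0$. Here $C_0$ is the space of continuous maps $\mathbb R\to\mathbb R^n$ vanishing at $\pm\infty$, with the supremum norm. If the linearisation is $\dot x=A_\lambda(t)x$, put $L_\lambda=\frac d{dt}-A_\lambda:H^1\to L^2$.

### 1.1. Previous results

* Hu and Portaluri [HP], following Pejsachowicz [P1], treat $\lambda\in[0,1]$ with hyperbolic limits $A_\lambda(\pm\infty)$ and $L_0,L_1$ invertible. Their index $\iota\in\mathbb Z_2$ records the sign change of the determinant of frames of the unstable and stable spaces. They prove that $\iota$ is the parity of $L$, and that $\iota\neq0$ implies bifurcation.
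* Pötzsche and Skiba [PS] prove such a formula for Carathéodory equations with exponential dichotomies. Longo, Pötzsche and Skiba [LPS] obtain a global alternative for one-parameter $C^1$ Fredholm problems of index zero.
* Skiba, Strzelecki and Waterstraat [SSW] prove the most general index theorem of this kind that we know. Assuming exponential dichotomies, they compute $\operatorname{ind}L\in KO(\Lambda,\Lambda_0)$, for a compact pair of parameter spaces, from the stable and unstable bundles.

For abstract Fredholm maps, bifurcation follows from the nonvanishing of a Stiefel–Whitney class of $\operatorname{ind}L$ or of $J(\operatorname{ind}L)$; see [A, Ba, FP, P2]. Ize [I] gave necessary and sufficient conditions for abstract equations with an isolated singular parameter. Our obstruction follows the ideas of these authors. The abstract theory does not decide the problem for differential equations, as Theorem E shows.

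### 1.2. The index theorem

Throughout, $\Lambda$ is a compact connected metric space and $\Lambda_0\subset\Lambda$ is closed. *Carathéodory* means measurable in $t$ and continuous in the other variables. We write $\Pi_W$ for the orthogonal projection onto $W$.

Let $A_\lambda(t)$ be a bounded Carathéodory matrix function with transition matrix $\Phi_\lambda(t,s)$. We often omit $\lambda$. Call $A$ **admissible** if there are projections $P^\pm_\lambda$, continuous in $\lambda$, with the following two properties.

* Put $P^\pm(t)=\Phi(t,0)P^\pm\Phi(0,t)$. There are $C,\alpha>0$, independent of $\lambda$, such that
$$|\Phi(t,s)P^\pm(s)|+|\Phi(s,t)(I-P^\pm(t))|\le Ce^{-\alpha|t-s|}\qquad(0\le\pm s\le\pm t).\tag2$$
* The unstable space $U_\lambda=\operatorname{im}P_\lambda^-$ and the stable space $V_\lambda=\operatorname{im}P_\lambda^+$ satisfy $U_\lambda\cap V_\lambda=0$ for $\lambda\in\Lambda_0$.

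By roughness of dichotomies [C], the families of [HP] are admissible. Put $p=\dim U$ and $q=\operatorname{codim}V$, so that $L_\lambda$ has index $p-q$.

A **triple** $(E,F,e)$ consists of vector bundles $E,F$ over $\Lambda$ and a bundle monomorphism $e:E|_{\Lambda_0}\to F|_{\Lambda_0}$. Two triples are **equivalent** if they are isomorphic to the two ends of a triple over $(\Lambda,\Lambda_0)\times[0,1]$. In contrast to $K$-theory, adding summands is not allowed. The **unstable index** of $A$ is the class of
$$\tau(A)=(U,\;V^\perp,\;e=\Pi_{V^\perp}|_U).$$
A *deformation* is a continuous admissible family over $(\Lambda,\Lambda_0)\times[0,1]$. Continuity here means joint continuity in the parameters and $t$.

**Theorem A.** Fix $n,p,q$.

(a) The assignment $A\mapsto(U,V)$ is a bijection from deformation classes of continuous admissible families to homotopy classes of maps
$$(\Lambda,\Lambda_0)\to\big(\mathrm{Gr}_p(\mathbb R^n)\times\mathrm{Gr}_{n-q}(\mathbb R^n),\ \{U\cap V=0\}\big).$$

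(b) Let $(\Lambda,\Lambda_0)$ be a finite CW pair of dimension $m<n-\max(p,q)$. Then $\tau$ is a bijection from these deformation classes to equivalence classes of triples of ranks $(p,q)$.

(c) If $p=q$ and $\lambda\mapsto A_\lambda\in L^\infty$ is continuous, then $\operatorname{ind}L$ is the image of $\tau(A)$ in $KO(\Lambda,\Lambda_0)$.

Part (c) is a form of the theorem of [SSW], and for an interval it is the index theorem of [HP].

Let $S^E$ denote the fibrewise one-point compactification of $E$.

**Definition.** A triple $(E,F,e)$ is **inessential** if there is a continuous fibre-preserving map $G:S^E\to S^F$ with $G(0)=0$ and $G(\infty)=\infty$ in each fibre, and $G=e$ over $\Lambda_0$. Otherwise it is **essential**.

### 1.3. The bifurcation theorems

Write $Q[x]=\langle Qx,x\rangle$. We use three hypotheses.

**(H1)** $f$ is Carathéodory, $f(\lambda,t,0)=0$, and $f$ is bounded on $\Lambda\times\mathbb R\times B$ for every bounded $B\subset\mathbb R^n$.

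**(H2)** There is a bounded continuous family of invertible symmetric matrices $Q_\lambda(t)$, defined for $|t|\ge T>0$ and locally Lipschitz in $t$, with the following property. For every $\lambda$, almost every $|t|\ge T$ and all $|x|\le\rho$,
$$\dot Q_\lambda(t)[x]+2\langle Q_\lambda(t)x,f(\lambda,t,x)\rangle\ge w(|x|).$$
Here $\rho>0$, and $w$ is continuous and strictly increasing with $w(0)=0$.

**(H3)** There are an open set $O\supset\Lambda_0$, a bounded Carathéodory matrix function $A$ on $\Lambda\times\mathbb R$, and $c>0$, such that for $\lambda\in\overline O$:

* $f=A_\lambda(t)x+o(|x|)$ as $x\to0$, uniformly on $\overline O\times\mathbb R$;
* $\dot Q+QA+A^{\mathsf T}Q\ge cI$ for almost every $|t|\ge T$;
* $\dot x=A_\lambda x$ has no nonzero solution in $C_0$.

Outside $\overline O$ we assume no differentiability and no hyperbolicity. Initial value problems need not be uniquely solvable.

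Let $U^R$ be the positive spectral subspace of $Q(-R)$, and $V^R$ the negative spectral subspace of $Q(R)$. We will see that, for large $R$,
$$\big(U^R,\ (V^R)^\perp,\ \Pi_{(V^R)^\perp}\Phi(R,-R)\big)\tag3$$
is a triple whose class $\tau(f,Q)$ does not depend on $R$.

A **perturbation** of an admissible $A$ is an $f$ satisfying (H1) with $f=Ax+o(|x|)$ uniformly on $\Lambda\times\mathbb R$. By Lemma 5, every perturbation satisfies (H2) and (H3), with $\tau(f,Q)=\tau(A)$.

Let $\mathcal S\subset\Lambda\times C_0$ be the solution set of (1). Points $(\lambda,0)$ are called *trivial*. Let $\mathcal N$ be the closure of the set of nontrivial solutions. A **global branch** is a connected component of $\mathcal N$ that contains a trivial point and either is noncompact or contains a nontrivial solution with $\lambda\in\Lambda_0$. We say that $A$ **forces global bifurcation** if every perturbation of $A$ has a global branch.

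**Theorem B.** (a) If (H1)–(H3) hold and $\tau(f,Q)$ is essential, then (1) has a global branch.

(b) Let $f$ be defined for $\lambda\in\mathbb R^m$, and let $D^m$ be the closed unit ball. Suppose that for every $d>1$ the hypotheses hold over $(dD^m,S^{m-1})$, and that the restriction of the triple to $D^m$ is essential. Then some component of $\mathcal N\subset\mathbb R^m\times C_0$ meets $D^m\times0$ and either is noncompact or meets $(\mathbb R^m\setminus D^m)\times0$.

**Theorem C.** Let $A$ be admissible over a finite CW pair of dimension $m<n-p$, and suppose that $U$ is isomorphic to a subbundle of $V$. Then
$$A\text{ forces global bifurcation}\iff\tau(A)\text{ is essential}.$$
If $\tau(A)$ is inessential, there is a perturbation $f$ without a global branch such that $f-Ax$ is continuous, smooth in $x$, and compactly supported in $\Lambda\times[0,1]\times(\mathbb R^n\setminus0)$.

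The subbundle condition is automatic if $p+q+m\le n$, or if $\Lambda$ is contractible and $p+q\le n$.

Over $(D^m,S^{m-1})$ the bundles are trivial, so $e$ is a family of injective $q\times p$ matrices over $S^{m-1}$. For $m\ge2$ and $p\geq1$ it defines two classes.

* Compactification gives a map $S^{m-1}\to\Omega^pS^q$. Its class is the Hopf–Whitehead class $J_p(e)\in\pi_{m+p-1}(S^q)$.
* The normalised first column is a map $S^{m-1}\to S^{q-1}$. Let $\varepsilon(e)\in\pi_m(S^q)$ be its suspension.

**Corollary D.** Let $A$ be admissible over $(D^m,S^{m-1})$ with $p=q=k$ and $0<k<n$. Reversing time if necessary, assume $k\le n/2$.

(a) If $2\le m<n-k$, then $A$ forces global bifurcation if and only if $J_k(e)\neq0$ or $\varepsilon(e)\ne0$. The "if" part holds for all $m\ge2$.

(b) If $m=1$ and $n\ge3$, then $A$ forces global bifurcation if and only if $\iota\ne0$.

(c) Let $m=1$ and $n=2$, and identify $D^1$ with $[0,1]$. Let $\theta(\lambda)$ be a continuous angle from $V_\lambda$ to $U_\lambda$, and put $\nu=\lfloor\theta(1)/\pi\rfloor-\lfloor\theta(0)/\pi\rfloor$. Then $A$ forces global bifurcation if and only if $\nu\ne0$.

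If $k\in\{0,n\}$, the linear equation has no nontrivial solution in $C_0$, so nothing is forced. Thus (b) and (c) settle the setting of [HP] in all dimensions. In (c) we have $\iota=\nu\bmod2$, so the condition $m<n-p$ in Theorem C cannot be dropped. We claim no general converse outside the range of Theorem C.

**Theorem E.** For $m=2$ with $n=4$, and for every $m\ge4$ with $n=8$, there is an asymptotically hyperbolic family $A_\lambda$, $\lambda\in\mathbb R^m$, with these properties.

(a) $L_\lambda$ is invertible for $\lambda\neq0$, and $\operatorname{ind}L$ vanishes on every compact pair mapped to $(\mathbb R^m,\mathbb R^m\setminus0)$.

(b) For every $f$ that is a perturbation of $A$ over each ball, $\mathcal N$ has a noncompact component containing $(0,0)$.

### 1.4. What is new

Theorem A(a),(b) strengthens the index formula to a classification. Theorem B applies whenever the parity, a Stiefel–Whitney class of $\operatorname{ind}L$, or $J(\operatorname{ind}L)$ is nonzero (Lemma 1(d)). It gives a global conclusion without the $C^1$, Fredholm and index-zero hypotheses of [HP, PS, LPS]. Theorem E shows that it detects branches that no criterion based on the index bundle can detect. Theorem C shows that, in its range, no weaker condition on the linearisation suffices.

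## 2. Proof of Theorem A

We will use the following standard fact several times.

> $(*)$ The space of injective linear maps $\mathbb R^r\to\mathbb R^n$ is $(n-r-1)$-connected. Hence, over a CW complex of dimension at most $n-r$, an embedding of a rank $r$ bundle into the trivial bundle $\mathbb R^n$ extends from any subcomplex.

**(a)** For subbundles $U,V$ with $U\cap V=0$ over $\Lambda_0$, define
$$M_{U,V}(t)=\begin{cases}\tanh(t)\,(I-2\Pi_V),&t\ge0,\\ \tanh(t)\,(I-2\Pi_U),&t\le0.\end{cases}\tag4$$
This family is admissible, with unstable bundle $U$ and stable bundle $V$. The same formula turns homotopies into deformations. It remains to deform any $A$ to $M_{U,V}$.

On $\pm t\ge0$, first use $A(t)+\sigma\tanh(t)(I-2P^\pm(t))$, with $\sigma$ going from $0$ to $1$. This multiplies both terms in (2) by $(\cosh s/\cosh t)^\sigma\le1$.

Next use $\sigma A(\sigma t)+\tanh(t)(I-2P^\pm(\sigma t))$, with $\sigma$ going from $1$ to $0$. On each half-line the transition matrix is
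$$\Phi(\sigma t,\sigma s)\Big[\frac{\cosh s}{\cosh t}P^\pm(\sigma s)+\frac{\cosh t}{\cosh s}\big(I-P^\pm(\sigma s)\big)\Big].$$
So (2) holds with constants $2C$ and $1$.

We arrive at $\tanh(t)(I-2P^\pm)$. Finally, deform $P^\pm$ linearly to the orthogonal projections with the same images. The bundles $U,V$ are unchanged throughout.

**(b)** Given $(E,F,e)$, use $(*)$ to embed $F$ in $\mathbb R^n$ and to extend $e$ to an embedding of $E$ in $\mathbb R^n$. Let $U$ be its image and $V=F^\perp$. Then $\tau(M_{U,V})$ is the given class.

For injectivity, let $(E,F,e)$ be a triple over $\Lambda\times[0,1]$ with ends $\tau(A^0)$ and $\tau(A^1)$. By $(*)$, the embeddings of $F$ at the ends extend. Over $\Lambda_0\times[0,1]$, choose a bundle map $v:E\to F^\perp$ such that $v+e$ is the given inclusion at both ends. Since $v+e$ is injective, $(*)$ gives an embedding of $E$ extending $v+e$ and both inclusions. Its image and $F^\perp$ form a homotopy as in (a).

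**(c)** Let $\beta$ be smooth, with $\beta=0$ for $t\le0$ and $\beta=1$ for $t\ge1$. Define bundle monomorphisms $a:U\to\Lambda\times H^1$ and $b:V^\perp\to\Lambda\times L^2$ by
$$a\xi=\Phi(\cdot,0)(\xi-\beta\,e\xi),\qquad b\eta=-\dot\beta\,\Phi(\cdot,0)\eta.$$
Then $La=be$. If $x\in H^1$ and $Lx=b\eta$, then $x=\Phi(\cdot,0)(\xi-\beta\eta)$ with $\xi\in U$ and $\xi-\eta\in V$. Hence $x=a\xi$, and so $L^{-1}(bV^\perp)=aU$.

Let $y\in L^2$. By (2), the equation $\dot x-Ax=y$ has solutions $x_\pm$ that are in $H^1$ on $\pm t\ge0$. Put $\eta=\Pi_{V^\perp}(x_-(0)-x_+(0))$. Then $x=x_--\beta\Phi(\cdot,0)\eta$ lies in $H^1(\mathbb R)$ and $Lx=y+b\eta$. So $bV^\perp$ is transversal to the images of $L$. By the definition of the index bundle,
$$\operatorname{ind}L=[aU,bV^\perp,L]=[U,V^\perp,e].\qquad\blacksquare$$

## 3. Essential triples

Let $h:E\to F$ be a continuous fibre-preserving map vanishing on the zero section. A **core** of $h$ is a compact, relatively open subset of $h^{-1}(0)$ that contains the zero section and contains no nonzero vector over $\Lambda_0$.

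**Lemma 1.** Let $(E,F,e)$ be a triple of ranks $(p,q)$.

(a) Whether it is essential depends only on its equivalence class.

(b) If some $h$ has a core and equals $e$ near the zero section of $E|_{\Lambda_0}$, then the triple is inessential.

(c) Let $p\ge1$. Over $([0,1],\{0,1\})$ with $p=q$, the triple is essential if and only if $\det e_0\det e_1<0$. Over $(D^m,S^{m-1})$ with $m\ge2$, it is essential if and only if $J_p(e)\ne0$ or $\varepsilon(e)\ne0$.

(d) If $p=q$, $\Lambda_0\ne\emptyset$ and the triple is inessential, then $J[E,F,e]=0$ in $J(\Lambda/\Lambda_0)$. In particular, its Stiefel–Whitney classes of positive degree vanish.

*Proof.* (a) Bundles over $\Lambda\times[0,1]$ are pulled back from $\Lambda$. So it suffices to treat a homotopy of $e$, and hence a small change from $e$ to $e'$. The endomorphism $N=(e'-e)(e^*e)^{-1}e^*$ of $F|_{\Lambda_0}$ has norm less than $1$. Extend it to $F$ with norm less than $1$. Then $I+N$ is an automorphism with $(I+N)e=e'$, and we compose $G$ with it.

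(b) Let $Z$ be a core, and let $h=e$ for $|\xi|\le r$ over $\Lambda_0$. Choose a compact neighbourhood $N$ of $Z$ disjoint from the closed sets $h^{-1}(0)\setminus Z$ and $\{\xi\in E|_{\Lambda_0}:|\xi|\ge r\}$. By Tietze's theorem, we can change $h$ outside $N$ so that $h=e$ on all of $E|_{\Lambda_0}$.

Choose $c_1>0$ with $|e\xi|>c_1|\xi|$ for $\xi\ne0$. The open set
$$\Omega=\operatorname{int}N\cup\{\xi:|h(\xi)|>c_1|\xi|\}$$
contains the closed set $Z\cup E|_{\Lambda_0}$, and the zeros of $h$ in $\Omega$ are exactly $Z$. Take a continuous $\chi:E\to[0,1]$, supported in $\Omega$ and equal to $1$ on $Z\cup E|_{\Lambda_0}$. Put $G=h/\chi$ where $\chi>0$, and $G=\infty$ elsewhere.

At points of $\operatorname{supp}\chi$ where $\chi=0$ we have $h\ne0$, so $G$ is continuous on $E$. Outside $N$ we have $|G(\xi)|\ge c_1|\xi|$, so $G$ is continuous at infinity. Finally, $G(0)=0$, and $G=e$ over $\Lambda_0$.

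(c) On the interval, opposite signs exclude $G$ by homotopy invariance of the degree. If the signs agree, $e$ extends to a bundle isomorphism.

Now let $m\ge2$, and let $\mathcal M$ be the space of maps $(S^p,0,\infty)\to(S^q,0,\infty)$. The triple is inessential exactly when $e:S^{m-1}\to\mathcal M$ is null-homotopic. With $\infty$ as base point, $\mathcal M$ is a fibre of the fibration $\Omega^pS^q\to S^q$, $G\mapsto G(0)$. So $\mathcal M$ is homotopy equivalent to the space of pairs $(G,\gamma)$, where $\gamma$ is a path from $0$ to $G(0)$.

Let $\xi_1$ be the first basis vector. Appending to $\gamma$ the path $r\mapsto G(r\xi_1)$, $0\le r\le\infty$, gives a homotopy equivalence with $\Omega^pS^q\times\mathcal P$. Here $\mathcal P\simeq\Omega S^q$ is the space of paths from $0$ to $\infty$. The two components of the class of $e$ are $J_p(e)$ and $\varepsilon(e)$.

(d) Since $\Lambda$ is connected, $G$ has degree $\pm1$ on every fibre. Choose $F'$ with $F\oplus F'$ trivial of rank $r$. The trivialisation $e\oplus1$ over $\Lambda_0$ turns $E\oplus F'$ into a bundle $\zeta$ over $\Lambda/\Lambda_0$, and $[E,F,e]=[\zeta]-r$. The map $G\wedge1$ induces a map $S^\zeta\to S^r$ of degree $\pm1$ on each fibre. By Dold's theorem, $S^\zeta$ is fibre homotopy trivial. $\blacksquare$

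## 4. Reduction to a shooting map

Assume (H1)–(H3). We truncate the time axis using boundary conditions of the kind introduced for numerical purposes in [Be]. The forms $Q$ give estimates that do not depend on the truncation.

For $T<R<\infty$, let $\mathcal S_R$ consist of the pairs $(\lambda,x)$ with
$$\dot x=f(\lambda,t,x)\ \text{ on }[-R,R],\qquad x(-R)\in U^R_\lambda,\quad x(R)\in V_\lambda^R.\tag5$$
Extend $x$ by $x(t)=\exp(R-|t|)\,x(\pm R)$ for $\pm t\ge R$. Then $\mathcal S_R$ is a subset of $\Lambda\times C_0$, which we give the maximum metric. Put $\mathcal S_\infty=\mathcal S$; this set is closed by dominated convergence.

The boundary conditions imply
$$Q(-R)[x(-R)]\ge0\ge Q(R)[x(R)].\tag6$$
For $R=\infty$, we read (6) as $x\in C_0$. Let $M$ bound $|Q|$, and also $|f|$ for $|x|\le\rho$. If a solution satisfies (6) and $|x|\le\rho$ on $[a,R]$, where $a\ge T$, then integration of (H2) gives
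$$\int_t^Rw(|x(s)|)\,ds\le M|x(t)|^2\qquad(a\le t<R).\tag7$$
The mirror estimate holds on $[-R,-a]$.

**Lemma 2.** For every $\eta>0$ there is $\ell=\ell(\eta,M,\rho,w)$ with the following property. If $x$ is $M$-Lipschitz on $[a,R]$, $|x|\le\rho$, and (7) holds, then $|x(t)|\le\eta$ for $a+\ell\le t\le R$.

*Proof.* Put $\ell_0=\eta/(2M)$. Choose $\eta_1>0$ with $M\eta_1^2<\ell_0w(\eta/2)$, then choose $\ell_1>M\rho^2/w(\eta_1)$. Set $\ell=\ell_0+\ell_1$, and let $a+\ell\le t\le R$.

By (7) at $a$, some $t_1\in[a,a+\ell_1]$ has $|x(t_1)|<\eta_1$. If $|x(t)|>\eta$, then $|x|\ge\eta/2$ on $[t-\ell_0,t]\subset[t_1,R]$. This contradicts (7) at $t_1$. $\blacksquare$

**Lemma 3.** Let $K\subset\Lambda\times C_0$ be compact. Let $(\lambda_j,x_j)\in\mathcal S_{R_j}$ lie within distance $\rho/2$ of $K$, where $R_j\to\infty$ and $R_j=\infty$ is allowed. Then a subsequence converges to a point of $\mathcal S$. In particular, $\mathcal S$ is locally compact.

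*Proof.* The functions in $K$ decay uniformly, so there is $a\ge T$ with $|x_j(t)|\le\rho$ for all $j$ and all $|t|\ge a$. By Lemma 2, the $x_j$ decay uniformly at $\pm\infty$. By (H1), they are uniformly bounded and uniformly Lipschitz. The Arzelà–Ascoli theorem gives a subsequence converging in $\Lambda\times C_0$. Dominated convergence in the integral equation shows that the limit solves (1). $\blacksquare$

**Lemma 4.** There are $\epsilon_0,R_0>0$ such that the following holds for $\lambda\in\overline O$ and $R_0\le R\le\infty$. Neither $\dot x=f(\lambda,t,x)$ nor $\dot x=A_\lambda x$ has a solution on $[-R,R]$ satisfying (6) and $0<\|x\|_\infty\le\epsilon_0$.

*Proof.* Otherwise there are such solutions $x_j$ with $\|x_j\|_\infty\to0$, $R_j\to\infty$ and $\lambda_j\to\lambda\in\overline O$. Extend them as above, and put $y_j=x_j/\|x_j\|_\infty$.

By (H3), the $y_j$ are uniformly Lipschitz. Also by (H3), for large $j$, estimate (7) and its mirror image hold for $x_j$ with $a=T$ and $w(r)=cr^2/2$. These estimates are homogeneous, so they hold for $y_j$.

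As in Lemma 3, a subsequence of $y_j$ converges in $C_0$. The limit has norm $1$ and solves $\dot y=A_\lambda y$. This contradicts (H3). $\blacksquare$

It follows that the linear map in (3) is injective over $\overline O$ for $R\ge R_0$. The triples (3) vary continuously with $R$, so $\tau(f,Q)$ is well defined.

**Lemma 5.** Every perturbation $f$ of an admissible $A$ satisfies (H2) and (H3), with $\tau(f,Q)=\tau(A)$.

*Proof.* We use the classical quadratic forms of a dichotomy; compare [C]. For $t\geq1$, put
$$Q(t)[x]=\int_0^t|\Phi(s,t)(I-P^+(t))x|^2ds-\int_t^\infty|\Phi(s,t)P^+(t)x|^2ds.$$
For $t\le-1$, put
$$Q(t)[x]=\int_{-\infty}^t|\Phi(s,t)P^-(t)x|^2ds-\int_t^0|\Phi(s,t)(I-P^-(t))x|^2ds.$$
By (2), $Q$ is bounded and continuous, and it is locally Lipschitz in $t$. It is invertible, being a direct sum of a positive definite and a negative definite form.

Along solutions of $\dot x=Ax$, the derivative of $Q[x]$ is
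$$|P^\pm(t) x|^2+|(I-P^\pm(t))x|^2\ge|x|^2/2.$$
So (H2) holds with $w(r)=r^2/4$ and small $\rho$. Hypothesis (H3) holds for any neighbourhood $O$ of $\Lambda_0$ with $U\cap V=0$ on $\overline O$.

The space $\Phi(-R,0)U$ is a maximal positive subspace for $Q(-R)$. It is therefore the graph of a linear map from $U^R$ to $(U^R)^\perp$. Scaling this map to zero deforms it to $U^R$ through positive subspaces $U_\sigma$. Likewise, $\Phi(R,0)V$ deforms to $V^R$ through negative subspaces $V_\sigma$.

By Lemma 4, the map $U_\sigma\to\mathbb R^n/V_\sigma$ induced by $\Phi(R,-R)$ is injective over $\Lambda_0$. At one end this triple is isomorphic to (3). At the other end it is isomorphic to $\tau(A)$, by the linear flow. $\blacksquare$

For a perturbation, (7) and the bound $|\dot x|\le\mathrm{const}\,|x|$ control the $H^1$ norm of the tails of a solution. So the $C_0$ and $H^1$ topologies agree on $\mathcal S$. A global branch therefore contains solutions of every sufficiently small $H^1$ norm, which is the conclusion of [HP, Theorem 2].

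For a set $Y$ of pairs $(\lambda,x)$, write $Y^*=Y\setminus(O\times0)$. By Lemma 4, $\mathcal S^*$ is closed and contains $\mathcal N$.

**Proposition 6.** Let $K$ be a compact open subset of $\mathcal S^*$, and let $\delta>0$ be small. There are $R\ge R_0$ and a continuous family of homeomorphisms $\varphi_\lambda$ of $\mathbb R^n$, equal to $\Phi_\lambda(R,-R)$ on a fixed neighbourhood of $0$, such that
$$h=\Pi_{(V^R)^\perp}\circ\varphi:\ U^R\to(V^R)^\perp$$
has the following properties.

* The set $h^{-1}(0)^*$ is closed.
* It has a compact open subset $Z$ with the same trivial points as $K$.
* Every parameter occurring in $Z$ is within $\delta$ of a parameter occurring in $K$.

*Proof.* Let $\delta\le\rho/2$ be smaller than $\operatorname{dist}(K,\mathcal S^*\setminus K)$. In $\Lambda\times C_0$, put
$$W=\{\operatorname{dist}(\cdot,K)<\delta\},\qquad\Gamma=\{\operatorname{dist}(\cdot,K)=\delta\}.$$
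Then $\mathcal S^*\cap W=K$ and $\mathcal S^*\cap\Gamma=\emptyset$.

*Step 1: truncation.* We claim that $\mathcal S_R^*\cap\Gamma=\emptyset$ for large $R$. Otherwise Lemma 3 gives points of $\mathcal S^*_{R_j}\cap\Gamma$, with $R_j\to\infty$, converging to a point of $\mathcal S\cap\Gamma$. By Lemma 4, the limit is not in $O\times0$. So it lies in $\mathcal S^*\cap\Gamma$, which is empty. Fix such an $R\ge R_0$.

*Step 2: smoothing.* Put $g=f-Ax$. Let $\phi$ be a smooth probability density supported in the unit ball. Let $\kappa_j$ be a smooth function with values in $[0,1]$, equal to $1$ on $[2/j,j]$ and to $0$ outside $[1/j,2j]$. Set
$$f_j(\lambda,t,x)=A_\lambda(t)x+\kappa_j(|x|)\int g(\lambda,t,x+j^{-2}y)\phi(y)\,dy.$$
These functions have three properties.

* Each $f_j$ is globally Lipschitz in $x$, uniformly in $(\lambda,t)$, and equals $Ax$ for $|x|\le1/j$.
* The $f_j$ are uniformly bounded for bounded $x$. For each $t$, they converge to $f$ locally uniformly in $(\lambda,x)$, because $g(\lambda,t,0)=0$.
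* Over $\overline O$ we have $f_j=Ax+o(|x|)$ uniformly in $j,\lambda,t$, because $j^{-2}\le|x|$ wherever $\kappa_j(|x|)\ne0$.

Define $\mathcal S_{R,j}$ by (5) with $f_j$ in place of $f$. We claim that $\mathcal S_{R,j}^*\cap\Gamma=\emptyset$ for large $j$.

Otherwise, by Arzelà–Ascoli and dominated convergence, a subsequence of points $(\lambda_j,x_j)\in\mathcal S_{R,j}^*\cap\Gamma$ converges to some $(\lambda,x)\in\mathcal S_R\cap\Gamma$. By Step 1, $\lambda\in O$ and $x=0$. So for large $j$ we have $\lambda_j\in O$, and hence $x_j\neq0$. By the third property, a subsequence of $x_j/\|x_j\|_\infty$ converges on $[-R,R]$ to a nonzero solution of $\dot y=A_\lambda y$ satisfying (6). This contradicts Lemma 4. Fix a large $j$.

*Step 3: shooting.* Let $\varphi_\lambda$ be the flow of $f_j$ from time $-R$ to time $R$. It equals $\Phi_\lambda(R,-R)$ near $0$. Over $\overline O$, the map $h$ is therefore linear and injective near the zero section. Hence $h^{-1}(0)^*$ is closed.

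The map $(\lambda,x)\mapsto(\lambda,x(-R))$ is a homeomorphism from $\mathcal S^*_{R,j}$ onto $h^{-1}(0)^*$. Let $Z$ be the image of $\mathcal S_{R,j}^*\cap W$. By Step 2, $Z$ is open and closed in $h^{-1}(0)^*$. It is bounded, hence compact.

Its trivial points are the points $(\lambda,0)\in W$ with $\lambda\notin O$. Since $\mathcal S^*\cap W=K$, these are the trivial points of $K$. The assertion about parameters follows from the definition of $W$. $\blacksquare$

## 5. Proof of Theorem B

We use a separation argument in the manner of Rabinowitz [R]. It rests on the Šura-Bura lemma: in a locally compact Hausdorff space, a compact component has a neighbourhood basis of compact open sets. The space $\mathcal N$ is locally compact by Lemma 3.

**(a)** Suppose there is no global branch. By Lemma 4, $\mathcal N$ has no trivial point over $O$. So every component of $\mathcal N$ that meets the compact set $\mathcal N\cap(\Lambda\times0)$ is compact and has no point over $\Lambda_0$. By the Šura-Bura lemma and a finite covering, $\mathcal N$ has a compact open subset $K_0$ that contains all its trivial points and has no point over $\Lambda_0$.

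Put $K=K_0\cup((\Lambda\setminus O)\times0)$. This set is compact. It is open in $\mathcal S^*$, because its complement is the closed set $\mathcal N\setminus K_0$.

Apply Proposition 6, with $\delta$ so small that $Z$ has no point over $\Lambda_0$. The union of $Z$ and the zero section is compact. Its complement in $h^{-1}(0)$ is the closed set $h^{-1}(0)^*\setminus Z$. So this union is a core of $h$. By Lemma 1(b), the triple (3) is inessential, a contradiction.

**(b)** Suppose the conclusion fails. As in (a), $\mathcal N$ has a compact open subset $K_0$ whose trivial points are exactly $\mathcal N\cap(D^m\times0)$. Choose $d>1$ such that $K_0$ lies over $\{|\lambda|<d\}$, and work over $\Lambda=dD^m$.

Put $K=K_0\cup((D^m\setminus O)\times0)$. Its complement in $\mathcal S^*$ is contained in the closed set
$$(\mathcal N\setminus K_0)\cup(\{|\lambda|\ge1\}\times0),$$
which is disjoint from $K$. So $K$ is compact and open in $\mathcal S^*$.

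Proposition 6 gives $h$ and a set $Z$ lying over $\{|\lambda|<d\}$, with trivial points $(D^m\setminus O)\times0$. Trivialise both bundles. By compactness, there is $\epsilon>0$ such that $|\xi|>2\epsilon$ whenever $(\lambda,\xi)\in Z$ and $|\lambda|\ge1$.

Let $\beta:[0,\infty)\to[1,d]$ be continuous, equal to $1$ on $[0,\epsilon]$ and to $d$ on $[2\epsilon,\infty)$. Define
$$\gamma:D^m\times\mathbb R^p\to\Lambda\times\mathbb R^p,\qquad\gamma(\lambda,\xi)=(\beta(|\xi|)\lambda,\xi).$$
Then $h\circ\gamma$, viewed as a map to $\mathbb R^q$, equals $h$ near the zero section. The set $\gamma^{-1}(Z)$ is compact and open in $(h\circ\gamma)^{-1}(0)^*$.

This set has no point with $|\lambda|=1$. Indeed, such a point would have $|\xi|>2\epsilon$, so its image in $Z$ would have a parameter of norm $d$. As in (a), adding the zero section gives a core of $h\circ\gamma$. This contradicts Lemma 1(b). $\blacksquare$

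**A non-Fredholm example.** Let $M_{U,V}$ be a family (4) with essential index. Let $\mu:\Lambda\to[0,1]$ be continuous and equal to $1$ near $\Lambda_0$. Consider
$$\dot x=(\mu(\lambda)+|x|^2)M_{U,V}(t)x+g(\lambda,t,x).$$
Here $g$ is any continuous function that vanishes for $x=0$, for $|t|\ge1$, and for $\lambda$ near $\Lambda_0$.

The hypotheses hold with $Q(t)=M_{U,V}(\pm\infty)$ for $\pm t\ge1$ and $w(r)=r^4$. The triple (3) is $(U,V^\perp,\cosh^2(R)\,e)$, so there is a global branch. Wherever $\mu=0$, the linearisation for $|t|\ge1$ is $\dot x=0$, and the problem is not Fredholm.

## 6. Proof of Theorem C

If $\tau(A)$ is essential, apply Lemma 5 and Theorem B. Suppose instead that it is inessential, and let $G$ be as in the definition. Put $F=V^\perp$ and $e=\Pi_F|_U$, now over all of $\Lambda$. Let $i:U\to V$ be a bundle monomorphism, with left inverse $i^+=(i^*i)^{-1}i^*$.

We construct diffeomorphisms $\Psi_\lambda$ of $\mathbb R^n$ such that $\Pi_F\Psi|_U$ has a core, and then realise them by a differential equation.

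*Step 1: a smooth substitute for $G$.* The set $\Omega=\{\xi\in U:|G(\xi)|<1\}$ is a bounded open neighbourhood of the zero section, and $|G|=1$ on $\partial\Omega$.

By Tietze's theorem, there is a continuous map $\Lambda\times\mathbb R^n\to\mathbb R^n$ that equals $G-e$ on $\partial\Omega$ and vanishes for $\lambda\in\Lambda_0$ and for small $|x|$. Mollify it finely in $x$ and project to $F$. The resulting map $\psi$ is smooth in $x$, vanishes for $\lambda\in\Lambda_0$ and for small $|x|$, and satisfies $|e+\psi-G|<1$ on $\partial\Omega$. Hence
$$e+\psi\ne0\quad\text{on }\partial\Omega.\tag8$$

*Step 2: a twist and a shear.* Let $j_0:U\to\mathbb R^n$ be the inclusion, and let $j_1=i+e$. Over $\Lambda_0$, the maps $j_\sigma=(1-\sigma)j_0+\sigma j_1$ satisfy $\Pi_Fj_\sigma=e$, so they are injective. Since $m+1\le n-p$, fact $(*)$ extends them to a homotopy of embeddings $j_\sigma$ over $\Lambda$, from $j_0$ to $j_1$.

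Replace $j_\sigma$ by a Bernstein polynomial in $\sigma$ of high degree. This makes it smooth in $\sigma$ and keeps it injective. It changes neither the ends nor the values over $\Lambda_0$.

Let $\Pi_\sigma$ be the orthogonal projection onto $j_\sigma U$. The transport equation
$$\partial_\sigma\Theta_\sigma=[\partial_\sigma\Pi_\sigma,\Pi_\sigma]\,\Theta_\sigma,\qquad\Theta_0=I,$$
gives orthogonal matrices with $\Theta_\sigma U=j_\sigma U$. Put $a=j_1^{-1}\Theta_1$, an automorphism of $U$, and $\Omega'=a^{-1}\Omega$.

Choose a smooth $\beta:[0,\infty)\to[0,1]$ that vanishes near $0$ and has $\beta(|\xi|)=1$ for $\xi\in\partial\Omega'$. For $0\le\sigma\le1$, define
$$\Psi^1_\sigma(x)=\Theta_{\sigma\beta(|x|)}\,x,\qquad\Psi^2_\sigma(x)=x+\sigma\,\psi(i^+\Pi_Vx).$$
The first map preserves $|x|$ and the second preserves $\Pi_Vx$, so each has an explicit smooth inverse. Both are isotopies that start at the identity and fix a neighbourhood of $0$. Put $\Psi=\Psi_1^2\circ\Psi^1_1$.

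For $\xi\in\partial\Omega'$ we have $\Psi^1_1\xi=ia\xi+ea\xi$. By (8),
$$\Pi_F\Psi\xi=(e+\psi)(a\xi)\ne0.$$
Over $\Lambda_0$ the shear is the identity. There, for $0\neq\xi\in U$, the vector $\Psi\xi$ is a nonzero element of some $j_\sigma U$, so it is not in $V$. It follows that $Z=\{\xi\in\Omega':\Psi\xi\in V\}$ is a core of $\Pi_F\Psi|_U$.

*Step 3: the equation.* Run the two isotopies one after the other during $0\le t\le1$, with a smooth change of time that is stationary near $0$, $\frac12$ and $1$. Let $X(\lambda,t,x)$ be the generating vector field, extended by zero in $t$. It is continuous, smooth in $x$, and zero near $x=0$.

Cut $X$ off outside a ball containing all trajectories that start in $\overline{\Omega'}$. The time-one map, still called $\Psi$, is unchanged on $\overline{\Omega'}$. So $Z$ is still a core. Define
$$f(\lambda,t,x)=A_\lambda(t)x+\Phi_\lambda(t,0)\,X\big(\lambda,t,\Phi_\lambda(0,t)x\big).$$

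The substitution $y=\Phi(0,t)x$ turns $\dot x=f$ into $\dot y=X$. So a solution lies in $C_0$ exactly when $x(0)\in U$ and $\Psi x(0)\in V$. By continuous dependence and (2), evaluation at $t=0$ is a homeomorphism from $\mathcal S$ onto the zero set of $\Pi_F\Psi|_U$.

Thus $\mathcal S$ has a compact open subset that contains all trivial points and no nontrivial solution over $\Lambda_0$. Every component of $\mathcal N$ containing a trivial point is a closed subset of it. Hence there is no global branch. $\blacksquare$

## 7. Proof of Corollary D

Over a disc, $U$ embeds in $V$ because $k\le n-k$. Part (a) follows from Theorems B and C and Lemma 1(c).

For (b), let $u,v,v'$ be continuous frames of $U,V,V^\perp$. Then $\det[u|v]=\det(e)\det[v'|v]$, and the last factor never vanishes. So $\iota\ne0$ exactly when $\det e_0\det e_1<0$. Since $n\ge3$ and $k\le n/2$, we have $1<n-k$. Now apply Theorem C and Lemma 1(c).

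For (c), suppose first that $\nu=0$. The affine function $\theta_1$ with the same end values as $\theta$ avoids $\pi\mathbb Z$. Let $\Theta_\sigma$ be the rotation by $\sigma(\theta_1-\theta)$, and let $\Omega'$ be the open unit disc bundle of $U$. With $\Psi$ equal to the twist $\Psi^1_1$ alone, the set $Z$ of Section 6 is a core. Step 3 there gives a perturbation without a global branch.

Now let $\nu\ne0$. The argument is a version of Rabinowitz's use of nodal properties [R]. Suppose that some perturbation has no global branch. The proof of Theorem B(a) gives $R$, $\varphi$, and a core $Z$ of $h$.

By the linear flow and the proof of Lemma 5, the pair $(U,V)$ deforms to $(\Phi(R,-R)U^R,V^R)$ through pairs that are transversal at $\lambda=0,1$. So the latter pair has the same number $\nu$.

Let $u_\lambda$ be a continuous unit vector spanning $U^R_\lambda$. For $r>0$, let $\vartheta(\lambda,r)$ be a continuous angle from $V^R_\lambda$ to the nonzero vector $\varphi_\lambda(ru_\lambda)$. It is independent of $r$ for small $r$, so it extends to $r=0$. Since $\nu\neq0$, some multiple $l\pi$ lies strictly between $\vartheta(0,0)$ and $\vartheta(1,0)$. Put
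$$\tilde h(\lambda,r)=r\,\big(\vartheta(\lambda,|r|)-l\pi\big),\qquad r\in\mathbb R.$$

The proper map $(\lambda,r)\mapsto(\lambda,|r|u_\lambda)$ sends $\tilde h^{-1}(0)$ into $h^{-1}(0)$. The preimage of $Z$ in $\tilde h^{-1}(0)$ is therefore a core of $\tilde h$. But $\tilde h(0,\cdot)$ and $\tilde h(1,\cdot)$ are linear near $0$, with slopes of opposite signs. This contradicts Lemma 1(b),(c). $\blacksquare$

## 8. Proof of Theorem E

Let $B(\lambda)$, $\lambda\in\mathbb R^m$, be a continuous family of real $k\times k$ matrices, invertible for $\lambda\ne0$. On $\mathbb R^k\oplus\mathbb R^k$ consider
$$\dot u=-\tanh(t)\,u,\qquad\dot v=\tanh(t)\,v+B(\lambda)u.$$
The limit matrices have eigenvalues $\pm1$. The solutions are
$$u=u_0/\cosh t,\qquad v=\cosh(t)\,v_0+\sinh(t)\,Bu_0.$$
Hence $U=\{(u,Bu)\}$ and $V=\{(u,-Bu)\}$, and $L_\lambda$ is invertible for $\lambda\neq0$. Identifying $\mathbb R^{2k}/V$ with $\mathbb R^k$ by $(u,v)\mapsto v+Bu$, we get $e=2B$.

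We now choose $B$ so that $\varepsilon(e)\neq0$, while $B|_{S^{m-1}}$ is zero in $\pi_{m-1}(SO)$, where $SO$ is the stable special orthogonal group.

* **The case $m=2$.** Take $\mathbb R^k=\mathbb C$ and $B(\lambda)u=\lambda^2u$. The first column has degree $2$, so $\varepsilon(e)\ne0$. The stable class is twice the generator of $\pi_1(SO)=\mathbb Z_2$, so it is zero.

* **The case $m=4$.** Take $\mathbb R^k=\mathbb H$ and $B(\lambda)u=\lambda u\lambda$. The first column $\lambda^2$ has degree $2$. For $|\lambda|=1$, the map $u\mapsto\bar u$ conjugates right multiplication by $\lambda$ to left multiplication by $\lambda^{-1}$. So left and right multiplication have opposite classes in $\pi_3(SO)$, and the stable class of $B$ is zero.

* **The case $m\ge5$.** By [IMW], $\pi_j(S^2)\ne0$ for all $j\ge2$. Hence there is a nonzero class $[b]\in\pi_{m-1}(S^3)\cong\pi_{m-1}(S^2)$. Take $\mathbb R^k=\mathbb H$, $B(0)=0$ and $B(\lambda)u=|\lambda|\,b(\lambda/|\lambda|)\,u$. Since $S^3$ is a group, it is a homotopy retract of $\Omega S^4$. So suspension is injective on its homotopy groups, and $\varepsilon(e)=\Sigma[b]\ne0$. By Serre's theorem, $[b]$ has finite order. Left multiplication factors through the stable unitary group, whose homotopy groups are torsion-free by Bott's theorem. So the stable class of $B$ is zero.

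By Theorem A(c), $\operatorname{ind}L=0$ in $KO(D^m,S^{m-1})$. Any map of a compact pair into $(\mathbb R^m,\mathbb R^m\setminus0)$ deforms radially into $(D^m,S^{m-1})$. This proves (a).

By Lemma 1(c), the triple is essential. By Lemma 4, applied with $\Lambda_0$ a single nonzero parameter, $\mathcal N$ has no trivial point other than $(0,0)$. Theorem B(b) now gives (b). $\blacksquare$

**Remark.** Conclusion (b) is false for abstract Fredholm maps with the same linearisation. By (a) and the theorems of Atiyah–Jänich and Kuiper, there is a homotopy $L^\sigma$ of Fredholm families from $L$ to an invertible family, constant for $|\lambda|\ge1$. We may take it smooth in $\sigma$. Let $\beta$ be a smooth cut-off function with $\beta=0$ near $0$ and $\beta=1$ on $[1,\infty)$. Then the nontrivial zeros of $(\lambda,x)\mapsto L_\lambda^{\beta(\|x\|_{H^1})}x$ have compact closure. The branches in Theorem E therefore depend on the equation being an ordinary differential equation in a space of fixed dimension.
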